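\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
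\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Str}{Str}

\title{Counting conjugacy classes of torsion in the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit finite formula for the number of conjugacy classes of elements of order $p^n$ with any prescribed break sequence in the Nottingham group over $\F_q$. This number is a polynomial in $q$, and the formula extends to embeddings of all finite abelian $p$-groups. The proof uses a mass formula for periodic points, which also determines the distribution of the ramification numbers of a random power series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $q$ be a power of a prime $p$, and let $\No$ be the Nottingham group over $\F_q$, the group of power series $t+a_2t^2+\cdots$ under composition. By work of Lubin \cite{Lub11}, the elements of order $p^n$ with a given upper break sequence $\langle u_1,\dots,u_n\rangle$ fall into finitely many conjugacy classes. This leaves the problem of determining the number $C(u_1,\dots,u_n)$ of these classes. Theorem~\ref{thm main} solves it for all $q$, all $n$ and all break sequences, by expressing $C(u_1,\dots,u_n)$ as a finite sum of explicit products, indexed by short sequences of integers. The same theorem counts the conjugacy classes of embeddings into $\No$ of any finite abelian $p$-group with any prescribed ramification filtration. For fixed $p$, all of these numbers turn out to be polynomials in $q$ (Corollary~\ref{cor poly}).

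Conjugacy classes of finite subgroups of $\No$ describe the wild stabilizers of points on curves, and they have also been studied as part of the theory of pro-$p$ groups; see \cite{Cam00} and \cite[\S1]{BCT22}. Klopsch \cite{Klo00} classified the elements of order $p$, for which $C(u_1)=q-1$ whenever $p\nmid u_1$. Lubin identified the classes of order $p^n$ with orbits of characters, and treated the sequences $\langle 1,m\rangle$ (see \cite{Kis17}). Over the prime field, Kishore \cite{Kis17} treated $\langle 2,m\rangle$, and Hui and Kishore \cite{HK18} proved an upper bound for $C(l,m)$ which is exact when $l<p$. Byszewski, Cornelissen and Tijsma \cite{BCT22} found representatives for the four classes with break sequence $\langle1,2,4\rangle$ over $\F_2$. We know of no earlier formula that covers all break sequences for any $n\ge2$.

The difficulty is that orbits of characters with the same breaks can have different sizes. We therefore use Burnside's lemma, and ask how many characters are fixed by a random element $\varphi$ of $\No$. Lift $\varphi$ at random to a power series $\Phi=T+\cdots$ over the Witt vectors of $\F_q$. The points of period $p^r$ of $\Phi$ are the roots of an Eisenstein polynomial, and $\Phi$ induces an automorphism $\gamma$ of order $p^r$ of the field $L$ which it defines. The key step, Theorem~\ref{thm mass}, is that a given pair $(L,\gamma)$ occurs with probability
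\[
\frac{(q-1)\,q^{-d-b-1}}{\#\Aut(L,\gamma)},
\]
where $d$ is the different exponent of $F=L^{\gamma}$ and $b$ is the last upper break of $L/F$. This turns the average over $\No$ into an average over $p$-adic fields, weighted as in Serre's mass formula \cite{Ser78}. We evaluate the latter with Pagano's theorem \cite{Pag22} on the distribution of unit filtrations.

Counting periodic points of a lift is Lubin's method \cite{Lub95} for proving Sen's congruences \cite{Sen69}. The fields generated by such points were studied in \cite{LMS02} and \cite{Kea06}, in connection with Wintenberger's correspondence \cite{Win80} between automorphisms and $\Z_p$-extensions. Our computation of the probability above is an instance of the $p$-adic Kac--Rice method of Evans \cite{Eva06} and Caruso \cite{Car22}. Burnside's lemma and class field theory were combined by Monge \cite{Mon11} to count isomorphism classes of $p$-adic fields.

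Section~\ref{sec setup} fixes notation and recalls Lubin's description of the conjugacy classes. We prove the mass formula in Section~\ref{sec periodic}, transfer invariant characters to characteristic zero in Section~\ref{sec invariant}, and count them on average in Section~\ref{sec modules}. Section~\ref{sec enumeration} contains the main theorem, together with the exact distribution of the ramification numbers of a random element of $\No$ (Corollary~\ref{cor law}). In Section~\ref{sec closed} we give short formulas for $C(u_1,\dots,u_n)$ in all cases except $u_n\equiv u_{n-1}\not\equiv0\pmod p$, and Section~\ref{sec examples} contains examples, including some from that remaining case.

\section{Setup and notation}\label{sec setup}

Let $k=\F_q$ with $q=p^f$, and let $K=k((t))$. Let $F_0$ be the unramified extension of $\Q_p$ with residue field $k$, and let $\OO$ be its ring of integers. For a local field $L$ we write $\ord_L$ for the normalized valuation, $\OO_L$ for the ring of integers and $\mm_L$ for the maximal ideal, and we set $U_L^j=1+\mm_L^j$.

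We write $\N$ for the set of positive integers. The bracket $[\,\cdot\,]$ around a statement is $1$ if the statement holds and $0$ otherwise. For an integer $x\ge0$ we let $\overline{x}=x-\lfloor x/p\rfloor$ be the number of positive integers up to $x$ that are prime to $p$. Haar measures on compact groups have total mass $1$.

A \emph{filtered group} is an abelian group $M$ with subgroups $M=M^1\supseteq M^2\supseteq\cdots$ whose intersection is trivial. We set $\gr^jM=M^j/M^{j+1}$ and call $j$ a \emph{break} if $\gr^jM\neq0$. Subgroups and quotients carry the induced filtrations. A homomorphism $h\colon M\to A$ of filtered groups is \emph{strict} if $h(M^j)=A^j$ for all $j\in\N$, and $\Str(M,A)$ is the set of strict homomorphisms. For a finite set $B\subset\N$ we denote by $Z_B$ the group $\Z/p^{\#B}\Z$ with the unique filtration whose set of breaks is $B$.

\subsection*{Ramification numbers}
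We view $\No$ as the group of continuous $k$-automorphisms $\varphi$ of $K$ with $\varphi(t)\equiv t\pmod{t^2}$. The \emph{depth} of $\varphi$ is $\ord_K(\varphi(t)-t)-1$. The elements of depth at least $j$ form a subgroup $\No_j$ of index $q^{j-1}$. Let $i_s=i_s(\varphi)$ be the depth of $\varphi^{p^s}$. Since $\varphi^p-1=(\varphi-1)^p$ as operators on $K$, we have $i_{s+1}\ge p\,i_s$. As long as $i_s$ is finite we define $v_s=v_s(\varphi)$ by
\[
i_s-i_{s-1}=p^s(v_s-v_{s-1}),\qquad i_{-1}=v_{-1}=0 .
\]
The $v_s$ are integers by Sen's theorem \cite{Sen69}. If $\varphi$ has order $p^n$, then $\langle v_0,\dots,v_{n-1}\rangle$ is its \emph{break sequence}, the sequence of upper ramification breaks of $K/K^{\varphi}$.

\begin{definition}
A \emph{chain} is a sequence $V=(v_0,\dots,v_r)$ of integers with $r\ge0$ and $0<v_0<\dots<v_r$. We set $v_{-1}=0$ and attach to $V$ the data
\[
e=v_r-v_{r-1},\qquad B=\{v_0,\dots,v_{r-1}\},\qquad
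\psi_V(w)=\sum_{x=1}^{w}p^{\#\{b\in B\,:\,b<x\}} .
\]
We let $\No(V)$ be the set of $\varphi\in\No$ with $v_s(\varphi)=v_s$ for $0\le s\le r$.
\end{definition}

Thus $\psi_V$ is the Hasse--Herbrand function of a totally ramified cyclic extension of degree $p^r$ with set of upper breaks $B$.

\subsection*{Conjugacy classes and characters}
Let $A$ be a finite filtered $p$-group, and let $m$ be its largest break, with $m=0$ if $A=0$. An embedding $\iota\colon A\to\No$ has \emph{type $A$} if it carries the filtration of $A$ to the upper ramification filtration of $\Gal(K/K^{\iota(A)})$. By the Hasse--Arf theorem every embedding of a finite abelian group has such a type. Let $C(A)$ be the number of $\No$-conjugacy classes of embeddings of type $A$. In particular $C(u_1,\dots,u_n)=C(Z_U)$ for $U=\{u_1,\dots,u_n\}$.

The group $\No$ acts through $\No/\No_{m+1}$ on the finite set
\[
\X=\X(A)=\{\chi\in\Hom(K^\times,A):\chi(U_K^j)=A^j\text{ for all }j\in\N\}.
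\]
We write $\X^\varphi$ for the set of fixed points of $\varphi$. For cyclic groups the description of $C(A)$ by orbits is due to Lubin \cite{Lub11}, and the argument is the same in general.

\begin{lemma}\label{lem lubin}
The number of orbits of $\No$ on $\X$ is $C(A)$. Hence
\[
C(A)=\int_{\No}\#\X^\varphi\,d\varphi .
\]
The elements of finite order form a subset of $\No$ of measure zero.
\end{lemma}

\begin{proof}
An \emph{orientation} of a local field of characteristic $p$ with constant field $k$ is a uniformizer modulo principal units. Every oriented field is $k$-isomorphic to $(K,t)$, whose automorphism group is $\No$. In a totally ramified Galois extension of $p$-power degree, the Galois group fixes all orientations, and the norm is a bijection on orientations because $x\mapsto x^p$ is bijective on $k^\times$.

Now consider isomorphism classes of totally ramified extensions $K'/K''$ with compatible orientations and with an isomorphism of filtered groups $\Gal(K'/K'')\cong A$. Identifying $K'$ with $(K,t)$ shows that they correspond to conjugacy classes of embeddings of type $A$. Identifying $K''$ with $(K,t)$ and applying local class field theory \cite[XV \S2]{Ser79} shows that they correspond to orbits on $\X$. The integral formula is then Burnside's lemma.

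It follows that there are countably many conjugacy classes of elements of finite order. An element of $\No$ that fixes $\chi$ extends to an oriented automorphism of the associated field $K'$ commuting with $A$. As the stabilizer of $\chi$ contains $\No_{m+1}$, every element of finite order has an infinite centralizer. In a finite quotient of $\No$, the proportion of elements lying in a class is the reciprocal of the order of the centralizer. So each of these classes has measure zero.
\end{proof}

\section{Periodic points}\label{sec periodic}

Throughout this section we fix $r\ge1$. Let $\G=T+T^2\OO[[T]]$, with the product of the Haar measures on the coefficients. For $\Phi\in\G$ let $\varphi\in\No$ be the automorphism for which $\varphi(t)$ is the reduction of $\Phi(t)$. The map $\Phi\mapsto\varphi$ carries the measure on $\G$ to Haar measure on $\No$. Let $\G_r$ be the set of $\Phi$ with $i_r(\varphi)<\infty$. We write $\Phi^{\circ j}$ for the $j$-th iterate of $\Phi$, and $\Psi=\Phi^{\circ p^{r-1}}$.

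For every $G\in\G$, the difference quotient $\Delta G(X,Y)=(G(X)-G(Y))/(X-Y)$ is a unit of $\OO[[X,Y]]$ with constant term $1$. Telescoping gives
\begin{equation}\label{eq D}
\Phi^{\circ p^r}(T)-T=(\Psi(T)-T)\,D(T),\qquad
D(T)=\sum_{j=0}^{p-1}\Delta(\Psi^{\circ j})(\Psi(T),T),
\end{equation}
and $D(0)=p$. If $\Psi\equiv T\pmod p$, then every summand is congruent to $1$, so $p\mid D$. Together with \eqref{eq D} this shows that $\Phi\in\G_r$ if and only if $p\nmid D$.

A \emph{cyclic pair} $(L,\gamma)$ consists of a finite totally ramified extension $L/F_0$ and an $F_0$-automorphism $\gamma$ of $L$ of order $p^r$. Isomorphisms of pairs are the $F_0$-isomorphisms compatible with the given automorphisms.

\begin{lemma}\label{lem pair}
Let $\Phi\in\G_r$. Then $\OO[[T]]/(D)$ is the ring of integers of a totally ramified extension $L_\Phi/F_0$ of degree $i_r-i_{r-1}$. The substitution $T\mapsto\Phi(T)$ induces an automorphism $\gamma_\Phi$ of $L_\Phi$ of order $p^r$. Its fixed field $F_\Phi$ has degree $v_r-v_{r-1}$ over $F_0$, and $L_\Phi/F_\Phi$ has upper breaks $v_0,\dots,v_{r-1}$.
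\end{lemma}

\begin{proof}
By \eqref{eq D} and Weierstrass preparation, $D$ is a unit times an Eisenstein polynomial of degree $i_r-i_{r-1}$. This proves the first claim, and shows that the class $\pi$ of $T$ is a uniformizer.

For any $j$, substituting $\Phi$ into $\Phi^{\circ j}(T)-T$ multiplies this series by the unit $\Delta\Phi(\Phi^{\circ j}(T),T)$. Hence $D\circ\Phi$ is a unit times $D$, and $\gamma_\Phi$ is well defined. It satisfies $\gamma_\Phi^j(\pi)=\Phi^{\circ j}(\pi)$, so $\gamma_\Phi^{p^r}=1$.

For $s<r$, the series $\Phi^{\circ p^s}(T)-T$ is the sum of a unit multiple of $T^{i_s+1}$ and a multiple of $pT^2$. Since $\ord_{L_\Phi}(p)=i_r-i_{r-1}\ge i_{r-1}\ge i_s$, its value at $\pi$ has valuation $i_s+1$. So $\gamma_\Phi$ has order exactly $p^r$, and the lower breaks of $L_\Phi/F_\Phi$ are $i_0,\dots,i_{r-1}$. The remaining claims follow from the definition of the $v_s$.
\end{proof}

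\begin{lemma}\label{lem zeros}
Let $(L,\gamma)$ be a cyclic pair and let $\Phi\in\G$. The number of uniformizers $\pi$ of $L$ with $\Phi(\pi)=\gamma(\pi)$ is $\#\Aut(L,\gamma)$ if $\Phi\in\G_r$ and $(L_\Phi,\gamma_\Phi)\cong(L,\gamma)$. Otherwise it is zero.
\end{lemma}

\begin{proof}
Let $\pi$ be such a uniformizer. Then $\Phi^{\circ j}(\pi)=\gamma^j(\pi)$ for all $j$, so $D(\pi)=0$ by \eqref{eq D}. The minimal polynomial of $\pi$ over $F_0$ is Eisenstein and divides $D$. Because $D(0)=p$, the quotient is a unit. Hence $p\nmid D$, so $\Phi\in\G_r$, and $T\mapsto\pi$ is an isomorphism $(L_\Phi,\gamma_\Phi)\to(L,\gamma)$. Conversely, the image of $T$ under any such isomorphism is a uniformizer with $\Phi(\pi)=\gamma(\pi)$.
\end{proof}

\subsection*{The mass formula}
For a totally ramified extension $F/F_0$ let $d(F)$ be the exponent of its different.

\begin{theorem}\label{thm mass}
Let $(L,\gamma)$ be a cyclic pair, let $F=L^\gamma$, and let $b$ be the largest upper break of $L/F$. Then
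\[
\vol\{\Phi\in\G_r:(L_\Phi,\gamma_\Phi)\cong(L,\gamma)\}
=\frac{(q-1)\,q^{-d(F)-b-1}}{\#\Aut(L,\gamma)} .
\]
\end{theorem}

\begin{proof}
Set $\delta=d(F)+b+1$ and $\mm=\mm_L$, and let $\Pi$ be the set of uniformizers of $L$. Since $\gamma$ has $p$-power order, it acts trivially on $\mm/\mm^2$. So for $\Phi\in\G$ we have a map
\[
g_\Phi\colon\Pi\to\mm^2,\qquad g_\Phi(x)=\Phi(x)-\gamma(x).
\]
Let $z(\Phi)$ be its number of zeros. By Lemma~\ref{lem zeros} we must show that the average of $z(\Phi)$ is $(q-1)q^{-\delta}$.

The derivative of $g_\Phi$ at $x$ is the $F$-linear map $J_{\Phi,x}(y)=\Phi'(x)y-\gamma(y)$. We first compute its determinant at a zero $\pi$. On $L\otimes_FL\cong L^{p^r}$, multiplication by $\Phi'(\pi)$ is diagonal and $\gamma$ permutes the coordinates cyclically. Using the chain rule and \eqref{eq D} we get
\[
{\det}_F J_{\Phi,\pi}=\prod_{j=0}^{p^r-1}\Phi'(\gamma^j\pi)-1
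=(\Phi^{\circ p^r})'(\pi)-1=(\Psi(\pi)-\pi)\,D'(\pi).
\]
Let $i$ be the largest lower break of $L/F$, so that $\ord_L(\Psi(\pi)-\pi)=i+1$. As $D$ is a unit times the minimal polynomial of $\pi$, the element $D'(\pi)$ generates the different of $L/F_0$. By transitivity of the different and Hilbert's formula,
\[
\ord_L({\det}_F J_{\Phi,\pi})=p^rd(F)+\sum_{j=0}^{i}\#\Gal(L/F)_j=p^r\bigl(d(F)+1+b\bigr).
\]
Thus $\ord_F(\det_FJ_{\Phi,\pi})=\delta$. Put $\ell=p^r(\delta+1)$. Cramer's rule gives $J_{\Phi,\pi}^{-1}(\OO_L)\subseteq\mm_F^{-\delta}\OO_L$, and scaling by elements of $F$ shows that $J=J_{\Phi,\pi}$ satisfies
\begin{equation}\label{eq J}
\ord_L(Jy)<\ord_L(y)+\ell\qquad\text{for all }y\in L^\times .
\end{equation}

Fix $N>2\ell$, and let $\Omega_\Phi=\{x\in\Pi:g_\Phi(x)\in\mm^N\}$. Let $x\in\Omega_\Phi$. As $\OO_L=\OO[x]$, there is $\Phi_1\in\G$ with $\Phi_1\equiv\Phi\pmod{T^N}$ and $g_{\Phi_1}(x)=0$. Then $\Phi_1'(x)\equiv\Phi'(x)\pmod{\mm^{N-1}}$, so \eqref{eq J} also holds for $J=J_{\Phi,x}$. Write
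\[
g_\Phi(x+y)=g_\Phi(x)+Jy+H(y),\qquad H(Y)\in Y^2\OO_L[[Y]].
\]
By \eqref{eq J}, the map $y\mapsto-J^{-1}(g_\Phi(x)+H(y))$ is a contraction of $\mm^\ell$. Hence $g_\Phi$ has a unique zero in $x+\mm^\ell$.

On the other hand, let $\pi$ be a zero of $g_\Phi$. For $y\in\mm^\ell$, inequality \eqref{eq J} shows that $g_\Phi(\pi+y)$ and $J_{\Phi,\pi}y$ have the same valuation. It also shows that $J_{\Phi,\pi}^{-1}(\mm^N)\subseteq\mm^\ell$. Therefore $\Omega_\Phi$ is the disjoint union of the sets $\pi+J_{\Phi,\pi}^{-1}(\mm^N)$ over the zeros $\pi$, and its measure in $\OO_L$ is
\[
\vol(\Omega_\Phi)=z(\Phi)\,q^{\delta-N}.
\]

Finally, fix $x\in\Pi$. Evaluation at $x$ is a continuous surjective homomorphism $T^2\OO[[T]]\to\mm^2$, so $g_\Phi(x)$ is uniformly distributed in $\mm^2$ as $\Phi$ varies. By Fubini's theorem,
\[
\int_\G\vol(\Omega_\Phi)\,d\Phi=\vol(\Pi)\,q^{2-N}=(q-1)\,q^{-N}.
\]
Comparing the last two formulas completes the proof.
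\end{proof}

\subsection*{Averages over $p$-adic fields}
Let $\Fs_e$ be a set of representatives for the isomorphism classes of totally ramified extensions of $F_0$ of degree $e$. Serre's mass formula \cite{Ser78} says that
\[
\mu_e(F)=\frac{q^{e-1-d(F)}}{\#\Aut(F/F_0)}
\]
is a probability measure on $\Fs_e$. The same holds over any other local base field, and we call this measure the \emph{Serre measure}.

Let $V=(v_0,\dots,v_r)$ be a chain, and let $\G(V)$ be the preimage of $\No(V)$ in $\G$. For $\Phi\in\G(V)$, identify $\Gal(L_\Phi/F_\Phi)$ with $\Z/p^r\Z$ by $\gamma_\Phi\mapsto1$, and let $\theta_\Phi$ be the restriction of the reciprocity map to $U^1_{F_\Phi}$. By Lemma~\ref{lem pair}, the field $F_\Phi$ has degree $e$ and $\theta_\Phi\in\Str(U^1_{F_\Phi},Z_B)$.

\begin{corollary}\label{cor average}
If $\Lambda(F,\theta)$ depends only on the isomorphism class of $(F,\theta)$, then
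\[
\int_{\G(V)}\Lambda(F_\Phi,\theta_\Phi)\,d\Phi
=(q-1)\,q^{-v_r}\sum_{F\in\Fs_e}\mu_e(F)\sum_{\theta\in\Str(U_F^1,Z_B)}\Lambda(F,\theta).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem pair}, an element $\Phi\in\G_r$ lies in $\G(V)$ exactly when $F_\Phi$ has degree $e$ and $L_\Phi/F_\Phi$ has set of upper breaks $B$. Fix $F\in\Fs_e$. By class field theory, the isomorphism classes of such cyclic pairs with fixed field isomorphic to $F$ correspond to the $\Aut(F/F_0)$-orbits of characters $\widetilde\theta\colon F^\times\to Z_B$ that are strict on $U_F^1$. The automorphism group of the pair is an extension of the stabilizer of $\widetilde\theta$ by a group of order $p^r$. If we share the mass in Theorem~\ref{thm mass} equally among the members of an orbit, each $\widetilde\theta$ receives
\[
\frac{(q-1)\,q^{-d(F)-v_{r-1}-1}}{p^r\,\#\Aut(F/F_0)}=p^{-r}(q-1)\,q^{-v_r}\mu_e(F).
\]
Each $\theta\in\Str(U_F^1,Z_B)$ has exactly $p^r$ extensions $\widetilde\theta$.
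\end{proof}

\section{Invariant characters}\label{sec invariant}

Let $A$ be a finite filtered $p$-group with largest break $m$.

\begin{definition}
A chain $V$ is \emph{adapted} to $A$ if every break of $A$ lies in $\psi_V(\N)$. In that case $A_V$ denotes the group $A$ with the filtration $A_V^w=A^{\psi_V(w)}$.
\end{definition}

The breaks of $A_V$ are the preimages under $\psi_V$ of the breaks of $A$. In particular they are at most $m$.

\begin{proposition}\label{prop fixed}
Let $V$ be a chain with $p^re>m$, and let $\varphi\in\No(V)$. If $r\ge1$, let $(F,\theta)=(F_\Phi,\theta_\Phi)$ for any lift $\Phi\in\G$ of $\varphi$. If $r=0$, let $F$ be any field in $\Fs_e$ and let $\theta$ be the trivial character of $U_F^1$. Then
\[
\#\X^\varphi=
\begin{cases}
\#A\cdot\#\Str(\ker\theta,A_V)&\text{if $V$ is adapted to $A$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
If $r\ge1$, let $(L,\gamma)=(L_\Phi,\gamma_\Phi)$ and let $\pi$ be the class of $T$. If $r=0$, let $(L,\gamma)=(F,1)$ and let $\pi$ be any uniformizer. Since $\ord_L(p)=p^re>m$, there is an isomorphism of $k$-algebras $\OO_K/\mm_K^{m+1}\cong\OO_L/\mm_L^{m+1}$ sending $t$ to $\pi$. It induces an isomorphism
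\[
K^\times/U_K^{m+1}\cong L^\times/U_L^{m+1}
\]
that sends $t$ to $\pi$ and respects the unit filtrations. This isomorphism carries $\varphi$ to $\gamma$. Indeed, for $r\ge1$ it sends $\varphi(t)/t$ to $\Phi(\pi)/\pi$, and for $r=0$ both automorphisms act trivially. So $\X^\varphi$ is in bijection with the set of $\gamma$-invariant homomorphisms $\chi\colon L^\times\to A$ with $\chi(U_L^j)=A^j$ for all $j$.

Put $M=\ker\theta\subseteq U_F^1$. By Hilbert's Theorem 90, the $\gamma$-invariant homomorphisms are the maps $\chi'\circ N_{L/F}$, where $\chi'$ is a homomorphism on
\[
N_{L/F}(L^\times)=\langle N_{L/F}\pi\rangle\times k^\times\times M .
\]
The map $\chi'$ is trivial on $k^\times$, and there are $\#A$ choices for its value on $N_{L/F}\pi$. The Hasse--Herbrand function of $L/F$ is $\psi_V$, and by \cite[V \S6 and XV \S2]{Ser79} we have
\[
N_{L/F}(U_L^j)=U_F^w\cap N_{L/F}(L^\times)=M^w
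\qquad\text{for }\psi_V(w-1)<j\le\psi_V(w).
\]
The condition on $\chi$ therefore says that $\chi'(M^w)=A^j$ for all $w\in\N$ and all $j$ in this range. That is impossible unless $V$ is adapted to $A$. When $V$ is adapted, it says that $\chi'$ restricts to a strict homomorphism $M\to A_V$.
\end{proof}

\section{Filtered modules}\label{sec modules}

Fix $e\in\N$. Following \cite{Pag22}, set
\[
\rho(j)=\min\{pj,\,j+e\},\qquad
\T=\N\setminus\rho(\N)=\Bigl\{j\in\N:p\nmid j,\ j<\frac{pe}{p-1}\Bigr\}.
\]
The number of elements of $\T$ up to $x$ is $\min\{\overline x,e\}$. When $p-1$ divides $e$ we also write $e_0=e/(p-1)$ and $e^*=pe_0=\rho(e_0)$. A filtered group $M$ is \emph{compatible} with $\rho$ if $pM^j\subseteq M^{\rho(j)}$ for all $j$. Its graded pieces are then vector spaces over $\F_p$, and multiplication by $p$ induces maps $\gr^jM\to\gr^{\rho(j)}M$. We set
\[
c_j(M)=\begin{cases}
\dim\gr^jM&\text{if }j\in\T,\\
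\dim\operatorname{coker}(p\colon\gr^xM\to\gr^jM)&\text{if }j=\rho(x).
\end{cases}
\]

\subsection*{Free modules}
Let $a=(a_j)_{j\in\N}$ be a sequence of nonnegative integers, almost all zero. The \emph{free filtered module} $P(a)$ is the free $\Z_p$-module with $a_j$ basis elements of \emph{level} $j$ for each $j$. Its submodule $P(a)^w$ is spanned by the elements $p^ix$, where $x$ is a basis element whose level $j$ satisfies $\rho^{\circ i}(j)\ge w$.

\begin{definition}\label{def S}
Let $A$ be a finite filtered $p$-group and let $a$ be any sequence of integers. If $A$ is compatible with $\rho$, set
\[
S_e(a;A)=\prod_{j\in\N}\Biggl((\#A^j)^{a_j}\prod_{i=0}^{c_j(A)-1}\bigl(1-p^{\,i-a_j}\bigr)\Biggr).
\]
Otherwise set $S_e(a;A)=0$.
\end{definition}

\begin{lemma}\label{lem count}
The number of strict homomorphisms $P(a)\to A$ is $S_e(a;A)$.
\end{lemma}

\begin{proof}
A strict image of $P=P(a)$ is compatible with $\rho$, so we may assume that $A$ is compatible. Then a homomorphism $h\colon P\to A$ respects the filtrations if and only if it sends each basis element of level $j$ into $A^j$. There are $\prod_j(\#A^j)^{a_j}$ such maps. As $A^j=0$ for large $j$, such a map is strict if and only if every $\gr^jh$ is surjective.

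The space $\gr^jP$ is spanned by the basis elements of level $j$, together with $p\gr^xP$ if $j=\rho(x)$. Induction on $j$ now shows that all $\gr^jh$ are surjective if and only if, for every $j$, the images of the basis elements of level $j$ span the space whose dimension defines $c_j(A)$. These conditions are independent. The probability that $a_j$ random vectors span $\F_p^{\,c}$ is $\prod_{i<c}(1-p^{\,i-a_j})$.
\end{proof}

\begin{lemma}\label{lem kernel}
Let $\theta\in\Str(P(a),Z_B)$. Then $\ker\theta\cong P(a')$ as filtered modules, where $a'_j=a_j-[j\in B]+[j\in\rho(B)]$.
\end{lemma}

\begin{proof}
Put $P=P(a)$ and $M=\ker\theta$. Because $\theta$ is strict, $\gr^jM$ is a subspace of codimension $[j\in B]$ in $\gr^jP$. The maps $p\colon\gr^jP\to\gr^{\rho(j)}P$ are injective, hence so are their restrictions to $\gr^jM$. Counting dimensions gives $c_j(M)=a'_j$. For each $j$, choose $a'_j$ elements of $M^j$ that lift a basis of the space defining $c_j(M)$. They define a filtered homomorphism $P(a')\to M$, which is bijective on all graded pieces by induction on $j$. Both modules are complete, so it is an isomorphism of filtered modules.
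\end{proof}

\subsection*{Principal units}
Define sequences $a^0$ and $a^1$, the second only when $p-1$ divides $e$, by
\[
a^0_j=f\,[j\in\T],\qquad a^1_j=f\,[j\in\T]+[j=e^*].
\]
Let $\zeta_p$ be a primitive $p$-th root of unity and let $F_1=F_0(\zeta_p)$.

\begin{theorem}[Pagano {\cite[Theorems 1.2, 1.4, 1.5 and 1.7]{Pag22}}]\label{thm pagano}
\leavevmode
\begin{enumerate}
\item If $F\in\Fs_e$ does not contain $\zeta_p$, then $U_F^1\cong P(a^0)$ as filtered modules.
\item Suppose that $p-1$ divides $e$, and put $P=P(a^1)$. Choose a totally ramified extension $F/F_1$ of degree $e_0$ according to the Serre measure, and choose $z\in P^{e_0}\setminus P^{e_0+1}$ according to normalized Haar measure. Then the isomorphism classes of the filtered modules $U_F^1$ and $P/\Z_p\,pz$ have the same distribution.
\end{enumerate}
\end{theorem}

In \cite{Pag22} the second statement is phrased in terms of vectors in admissible orbits. These are the elements of $pP$ that lie in $P^{e^*}\setminus P^{e^*+1}$, which are exactly our elements $pz$.

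\begin{lemma}\label{lem zeta}
Suppose that $p-1$ divides $e$. A field chosen according to $\mu_e$ contains $\zeta_p$ with probability $1/(p-1)$. Its conditional distribution is the one induced by the Serre measure on extensions of $F_1$ of degree $e_0$.
\end{lemma}

\begin{proof}
Such a field $F$ receives exactly $p-1$ embeddings of $F_1$ over $F_0$. Hence $(p-1)/\#\Aut(F/F_0)$ is the sum of $1/\#\Aut(F/F_1)$ over the isomorphism classes of extensions of $F_1$ that they define. If $d_1$ is the different exponent of $F/F_1$, then $d(F)=d_1+e_0(p-2)$, and so $e-1-d(F)=e_0-1-d_1$. The lemma follows from Serre's mass formula over $F_1$.
\end{proof}

\subsection*{Pairs of characters}
We can now evaluate the average produced by Corollary~\ref{cor average} and Proposition~\ref{prop fixed}.

\begin{definition}\label{def R}
Let $V$ be a chain adapted to $A$, with data $e$ and $B$. For $\eta\in\{0,1\}$ and $j\in\N$ set
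\[
a^{\eta,V}_j=a^\eta_j-[j\in B]+[j\in\rho(B)],\qquad
h_j=\#(pZ_B^j)\cdot\#(pA_V^j),
\]
and let $R_\eta=S_e(a^\eta;Z_B)\,S_e(a^{\eta,V};A_V)$. We define
\[
R(V,A)=\begin{cases}
R_0&\text{if }p-1\nmid e,\\[1ex]
\dfrac{p-2}{p-1}\,R_0+\dfrac{q/h_{e_0}-1/h_{e_0+1}}{(p-1)(q-1)}\,R_1&\text{if }p-1\mid e.
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop pairs}
If $V$ is adapted to $A$ and $p^re>m$, then
\[
\sum_{F\in\Fs_e}\mu_e(F)\sum_{\theta\in\Str(U_F^1,Z_B)}\#\Str(\ker\theta,A_V)=R(V,A).
\]
\end{proposition}

\begin{proof}
By a \emph{pair} on a filtered module $P$ we mean $(\theta,\chi)$ with $\theta\in\Str(P,Z_B)$ and $\chi\in\Str(\ker\theta,A_V)$. The left side is the average number of pairs on $U_F^1$. By Lemmas~\ref{lem count} and~\ref{lem kernel} there are $R_\eta$ pairs on $P(a^\eta)$. In view of Theorem~\ref{thm pagano}(1) and Lemma~\ref{lem zeta}, the fields not containing $\zeta_p$ contribute the term of $R(V,A)$ that involves $R_0$.

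Now suppose that $p-1$ divides $e$, and let $P$ and $z$ be as in Theorem~\ref{thm pagano}(2). The pairs on $P/\Z_p\,pz$ correspond to the pairs on $P$ with $\theta(pz)=0$ and $\chi(pz)=0$. Fix a pair on $P$, let $M=\ker\theta$, and consider the subgroup
\[
H=\{y\in P:\theta(py)=0\text{ and }\chi(py)=0\}.
\]

We claim that $H\cap P^j$ has index $h_j$ in $P^j$ for $j\ge e_0$. The map $y\mapsto\theta(py)$ sends $P^j$ onto $pZ_B^j$. Call its kernel $H_j$. It suffices to show that $\chi(pH_j)=pA_V^j$. If $j>v_{r-1}$, this holds because $H_j=M^j$. If $e_0\le j\le v_{r-1}$, then $\theta(P^{v_{r-1}})$ is the subgroup of order $p$ in $Z_B$, so $H_j=M^j+P^{v_{r-1}}$. In this case $\rho(v_{r-1})=v_{r-1}+e=v_r$, and hence
\[
pP^{v_{r-1}}\subseteq P^{v_r}=M^{v_r}.
\]
The character $\chi$ vanishes on $M^{v_r}$, because $\psi_V(v_r)\ge p^re>m$. So again $\chi(pH_j)=\chi(pM^j)=pA_V^j$, which proves the claim.

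Since $\gr^{e_0}P$ has $q$ elements, the probability that $z\in H$ is
\[
\frac{1/h_{e_0}-1/(q\,h_{e_0+1})}{1-1/q}=\frac{q/h_{e_0}-1/h_{e_0+1}}{q-1}.
\]
Summing over the $R_1$ pairs on $P$ and multiplying by the factor $1/(p-1)$ from Lemma~\ref{lem zeta} gives the remaining term.
\end{proof}

\section{Enumeration}\label{sec enumeration}

We first compute the part of the Burnside integral that comes from a single chain.

\begin{proposition}\label{prop stratum}
Let $V$ be a chain with $p^re>m$. If $V$ is adapted to $A$, then
\[
\int_{\No(V)}\#\X^\varphi\,d\varphi=\#A\cdot(q-1)\,q^{-v_r}R(V,A).
\]
Otherwise the integral is zero.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop fixed} we may assume that $V$ is adapted. If $r\ge1$, pull the integral back to $\G(V)$ and apply Proposition~\ref{prop fixed}, Corollary~\ref{cor average} and Proposition~\ref{prop pairs} in turn. If $r=0$, then $\No(V)$ has measure $(q-1)q^{-v_0}$. Averaging the formula of Proposition~\ref{prop fixed} over $F\in\Fs_e$ shows that the integrand is $\#A\cdot R(V,A)$.
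\end{proof}

Taking $A=0$ gives the distribution of the ramification numbers. The possible sequences of ramification numbers, and criteria on the coefficients for particular sequences, are studied for instance in \cite{LS98} and \cite{KK16}.

\begin{corollary}\label{cor law}
For every chain $V$ we have $\vol\No(V)=(q-1)\,q^{-v_r}R(V,0)$.
\end{corollary}

\subsection*{Main theorem}

\begin{definition}
Let $A\ne0$ have largest break $m$. Let $\V(A)$ be the set of chains $V=(v_0,\dots,v_r)$ adapted to $A$ that satisfy
\begin{equation}\label{eq stop}
p^s(v_s-v_{s-1})\le m\quad\text{for }0\le s<r,\qquad p^re>m,
\end{equation}
as well as $e\le2m$. For $V\in\V(A)$ set
\[
\omega(V)=\begin{cases}(q-1)\,q^{-v_r}&\text{if }e<2m,\\ q^{1-v_r}&\text{if }e=2m.\end{cases}
\]
\end{definition}

The set $\V(A)$ does not depend on $f$. It has $m^{O(\log m)}$ elements, because \eqref{eq stop} forces $r\le1+\log_pm$.

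\begin{theorem}\label{thm main}
Let $A$ be a nonzero finite filtered abelian $p$-group. The number of conjugacy classes of embeddings of type $A$ into the Nottingham group over $\F_q$ is
\[
C(A)=\#A\sum_{V\in\V(A)}\omega(V)\,R(V,A).
\]
\end{theorem}

\begin{proof}
If $\varphi\in\No$ has infinite order, then $i_s-i_{s-1}\ge p^s$, so there is a least $r$ with $i_r-i_{r-1}>m$. Hence $\varphi$ lies in $\No(V)$ for exactly one chain $V$ satisfying \eqref{eq stop}. Lemma~\ref{lem lubin} and Proposition~\ref{prop stratum} give
\begin{equation}\label{eq infinite}
C(A)=\#A\sum_V(q-1)\,q^{-v_r}R(V,A),
\end{equation}
where $V$ runs over all adapted chains satisfying \eqref{eq stop}.

It remains to sum the terms with $e\ge2m$. Fix $B$. This determines $\psi_V$, and so determines $A_V$ and whether $V$ is adapted. By \eqref{eq stop} we have $v_{r-1}\le m\sum_{s<r}p^{-s}<2m$. Thus all breaks of $Z_B$ and $A_V$ are less than $2m$.

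Let $e\ge2m$. Then either $\rho(x)=px$, or both numbers exceed $2m$. An integer $j<2m$ lies in $\T$ if and only if $p\nmid j$, and it differs from $e^*$. Therefore $R_\eta$ depends on neither $\eta$ nor $e$. If it is nonzero, then $Z_B$ and $A_V$ are compatible with $\rho$. When $p-1$ divides $e$, this gives $pZ_B^{e_0}\subseteq Z_B^{e^*}=0$ and likewise $pA_V^{e_0}=0$, so $h_{e_0}=h_{e_0+1}=1$. In all cases $R(V,A)=R_0$ is independent of $e\ge2m$. The theorem follows, since $\sum_{e\ge2m}(q-1)q^{-e}=q^{1-2m}$.
\end{proof}

\begin{corollary}\label{cor poly}
For fixed $p$ and $A$, the number $C(A)$ is a polynomial in $q$ with rational coefficients.
\end{corollary}

\begin{proof}
For $a=a^\eta$ and $a=a^{\eta,V}$, the number $p^{a_j}$ is $q^{[j\in\T]}$ times a power of $p$ that does not depend on $f$. So each $R_\eta$ is a Laurent polynomial in $q$. The denominator $q-1$ in Definition~\ref{def R} cancels against $\omega(V)$ if $e<2m$, and we have seen that $R(V,A)=R_0$ if $e=2m$. Thus $C(A)$ is a Laurent polynomial in $q$ with rational coefficients. After clearing denominators, its part of negative degree takes integer values at all $q=p^f$ and tends to zero as $f$ grows. That part is therefore zero.
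\end{proof}

\subsection*{Cyclic groups}
For cyclic groups Definition~\ref{def S} takes a simpler form. Let $W=\{w_1<\dots<w_n\}$. Then $Z_W$ is compatible with $\rho$ if and only if $w_j\ge\rho(w_{j-1})$ for all $j>1$, and in that case $c_x(Z_W)=[x\in W\setminus\rho(W)]$. Writing $Q(x)=p^{a_1+\dots+a_x}$ we obtain
\begin{equation}\label{eq cyclic}
S_e(a;Z_W)=\prod_{j=1}^n
\begin{cases}
Q(w_j)-Q(w_j-1)&\text{if $j=1$ or }w_j>\rho(w_{j-1}),\\
Q(w_j)&\text{if }w_j=\rho(w_{j-1}),\\
0&\text{if }w_j<\rho(w_{j-1}).
\end{cases}
\end{equation}
The functions $Q$ belonging to $a^\eta$ and $a^{\eta,V}$ are
\begin{equation}\label{eq Q}
Q_\eta(x)=q^{\min\{\overline x,e\}}\,p^{\eta[x\ge e^*]},\qquad
Q_{\eta,V}(x)=Q_\eta(x)\,p^{-\#\{b\in B\,:\,b\le x<\rho(b)\}}.
\end{equation}
If $A=Z_U$, then $A_V=Z_W$ with $W=\psi_V^{-1}(U)$. So \eqref{eq cyclic} and \eqref{eq Q} give both factors of $R_\eta$ in the formula for $C(u_1,\dots,u_n)$.

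\section{Closed forms}\label{sec closed}

Let $A=Z_U$ with $U=\{u_1<\dots<u_n\}$ and $n\ge2$, so that $m=u_n$. We can compute $\#\X$ from Proposition~\ref{prop stratum} with the chain $V=(2m)$, since the elements of $\No(V)$ act trivially. By \eqref{eq cyclic} we recover the well-known fact that $\X$ is nonempty exactly when $p\nmid u_1$ and each $u_{j+1}$ is either equal to $pu_j$, or larger than $pu_j$ and prime to $p$. We assume this from now on. If $g$ is the number of $u_j$ that are prime to $p$, then
\begin{equation}\label{eq X}
\#\X=p^n(1-q^{-1})^g\,q^{\overline u_1+\dots+\overline u_n}.
\end{equation}

\subsection*{Last break divisible by $p$}
In this case the chains that contribute to Theorem~\ref{thm main} depend on a single parameter. It includes the minimal break sequences $\langle1,p,\dots,p^{n-1}\rangle$.

\begin{theorem}\label{thm divisible}
Suppose that $p\mid u_n$. Let $u$ be the largest $u_j$ that is prime to $p$, and set
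\[
\nu(c)=\#\{j<n:u_j\ge c\},\qquad
\lambda(c)=\sum_{j=1}^n\min\{\overline u_j,(p-1)c\}-pc .
\]
Then
\[
C(u_1,\dots,u_n)=p^n(1-q^{-1})^g\Biggl(q^{\lambda(u_{n-1})}
+\sum_{u/p<c\le u_{n-1}}\Bigl(\frac{q}{p^{\nu(c)}}-\frac1{p^{\nu(c+1)}}\Bigr)q^{\lambda(c)}\Biggr).
\]
\end{theorem}

\begin{proof}
We use \eqref{eq infinite}, with $m=pu_{n-1}$. The chains with $r=0$ account for $\No_{m+1}$ and contribute $q^{-m}\#\X$. By \eqref{eq X} this is the first term.

Let $V$ be a chain with $r\ge1$ that makes a nonzero contribution. We have $v_0\le m$, and $\psi_V(w)\equiv v_0\pmod p$ for $w\ge v_0$. As $m\in\psi_V(\N)$, it follows that $v_0=pc$ with $1\le c\le u_{n-1}$. By \eqref{eq cyclic}, the factor $S_e(a^\eta;Z_B)$ vanishes unless $\eta=1$, $e^*=v_0$, and $v_s=v_0+se$ for all $s$. Thus $e_0=c$ and $e=(p-1)c$. For each $c$ exactly one such chain satisfies \eqref{eq stop}, and for this chain
\[
v_r=pc+re,\qquad S_e(a^1;Z_B)=(p-1)\,p^{r-1}q^{re}.
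\]

Let $\psi$ be defined like $\psi_V$, but with $B$ replaced by the infinite progression $\{pc+se:s\ge0\}$. It agrees with $\psi_V$ up to $v_r$, where its value already exceeds $m$. It is the identity up to $pc$, and comparing successive differences shows that $\psi(\rho(w))=p\,\psi(w)$ for all $w$. Hence $\psi(\N)$ consists of the positive integers whose part prime to $p$ is less than $pc$. So $V$ is adapted to $A$ if and only if $u<pc$.

Assume this, and let $w_j=\psi^{-1}(u_j)$. If $u_j=pu_{j-1}$, then $w_j=\rho(w_{j-1})$. Otherwise $w_j=u_j\in\T$, and $w_j>\rho(w_{j-1})$ when $j>1$. By \eqref{eq Q} we have $Q_{1,V}(x)=q^{\min\{\overline x,e\}}$ for $x<v_r$. Moreover $\min\{\overline w_j,e\}=\min\{\overline u_j,e\}$, because $w_j=u_j$ unless both exceed $pc$. Hence
\[
S_e(a^{1,V};A_V)=(1-q^{-1})^g\,q^{\lambda(c)+pc}.
\]
Finally $c+1\le pc=v_0$, so $h_j=p^{r-1+\nu(j)}$ for $j\in\{c,c+1\}$. Substituting these values into Definition~\ref{def R} and \eqref{eq infinite} gives the term indexed by $c$.
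\end{proof}

\subsection*{Incongruent last breaks}
When the last two breaks are incongruent modulo $p$, all orbits on $\X$ have the same size, and it is quicker to find this size than to evaluate the sum. We change the uniformizer one level at a time, as is done for characters in \cite{Lub11,HK18} and for Eisenstein polynomials in \cite{Kra37,Mon14}.

\begin{theorem}\label{thm incongruent}
Suppose that $u_n\not\equiv u_{n-1}\pmod p$. Then
\[
C(u_1,\dots,u_n)=p^{n-1}(1-q^{-1})^g\,q^{\varepsilon},\qquad
\varepsilon=1+\sum_{j<n}\overline u_j-\Bigl\lfloor\frac{u_n}{p}\Bigr\rfloor
+\Bigl\lfloor\frac{u_n-u_{n-1}}{p}\Bigr\rfloor .
\]
\end{theorem}

\begin{proof}
Write $l=u_{n-1}$ and let $\chi\in\X$. If $\varphi(t)=t(1+\alpha t^j+\cdots)$, then for $i\ge1$ and $\beta\in k$ we have
\begin{equation}\label{eq leading}
\frac{\varphi(1+\beta t^i)}{1+\beta t^i}\equiv1+i\alpha\beta\,t^{i+j}\pmod{t^{i+j+1}} .
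\end{equation}
Suppose that $\varphi$ has depth $j$ and fixes $\chi$. If $p\nmid i$, the units in \eqref{eq leading} lie in $\ker\chi$ and cover $U_K^{i+j}/U_K^{i+j+1}$, so $i+j$ is not a break of $A$. Thus every break that is at least $j$ is congruent to $j$ modulo $p$. Since $l\not\equiv m\pmod p$, the stabilizer of $\chi$ lies in $\No_{l+1}$.

For $i\ge0$ let $Y_i=\Hom(K^\times/U_K^{i+1},A^m)$, and let $Y_{-1}=0$. Then $\#Y_i=p\,q^{\overline{\imath}}$. We claim that the $\No_{l+1}$-orbit of $\chi$ is the coset $\chi+Y_{m-l-1}$. Let $\chi'$ lie in this coset. It belongs to $\X$ and agrees with $\chi$ on $U_K^m$. For $\varphi\in\No_j$ with $l<j\le m$, the difference $\chi'\circ\varphi-\chi'$ takes values in $A^j=A^m$ and lies in $Y_{m-j}$. So the coset is stable under $\No_{l+1}$.

As $\alpha$ varies, this difference takes every value in $Y_{m-j}/Y_{m-j-1}$. For $j=m$ this holds because its value at $t$ is $\chi(1+\alpha t^m)$. For $j<m$ with $p\mid m-j$ the quotient is zero. In the remaining case the quotient is $\Hom(k,A^m)$, and by \eqref{eq leading} the difference maps to $\beta\mapsto\chi(1+(m-j)\alpha\beta t^m)$, which runs through all homomorphisms. Taking $j=l+1,\dots,m$ in turn, we can therefore move $\chi$ to any element of the coset. This proves the claim.

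Every orbit of $\No$ on $\X$ thus has $q^l\cdot p\,q^{\overline{m-l-1}}$ elements. Divide \eqref{eq X} by this number, and note that $\lfloor(m-l-1)/p\rfloor=\lfloor(m-l)/p\rfloor$.
\end{proof}

\section{Examples}\label{sec examples}

\begin{example}
For $p\nmid l$, both theorems of Section~\ref{sec closed} apply to $\langle l,pl\rangle$. The sum in Theorem~\ref{thm divisible} telescopes, and each theorem gives
\[
C(l,pl)=p\,(q-1)\,q^{\,l-1-2\lfloor l/p\rfloor}.
\]
For $p=2$ and minimal break sequences, Theorem~\ref{thm divisible} gives
\[
C(1,2)=2(q-1),\quad C(1,2,4)=2q(q-1),\quad C(1,2,4,8)=2q(q-1)(3q-2).
\]
At $q=2$ the values are $2$, $4$ and $16$. The first two agree with the lists in \cite{BCT22}.
\end{example}

\begin{example}
Let $p=2$ and $U=\{3,7\}$, a case not covered by Section~\ref{sec closed}. The table lists the nonzero terms of Theorem~\ref{thm main}, including the factor $\#A=4$. A row with an inequality is the sum over all chains in $\V(A)$ of that form.
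\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l}
chain $V$ & $\psi_V^{-1}(U)$ & contribution\\\hline
$(v_0)$, $v_0\ge8$ & $\{3,7\}$ & $4(q-1)^2/q^3$\\
$(7,v_1)$, $v_1\ge11$ & $\{3,7\}$ & $2(q-1)^2(q-2)/q^3$\\
$(5,v_1)$, $v_1\ge9$ & $\{3,6\}$ & $2(q-1)^2/q^2$\\
$(5,8,11)$ & $\{3,6\}$ & $2(q-1)^2(q-2)/q^2$\\
$(3,5,7)$ & $\{3,5\}$ & $(q-1)^2(q-2)/q$\\\hline
$(1,v_1)$, $v_1\ge5$ & $\{2,4\}$ & $2(q-1)/q$\\
$(1,4,6)$ & $\{2,4\}$ & $(q-1)(q-2)/q$\\
$(1,2,3,4)$ & $\{2,3\}$ & $(q-1)(q-2)$
\end{tabular}
\end{center}
In the last row, for instance, $e=e_0=1$ and $B=\{1,2,3\}$. Here $S_1(a^1;Z_B)=4q^2(q-1)$ and $S_1(a^{1,V};A_V)=q^2/2$, while $h_1=8$ and $h_2=4$. Each of the two blocks of the table sums to $(q-1)^2$, so
\[
C(3,7)=2(q-1)^2 .
\]
In the same way we find $C(1,3)=(q-1)^2$ for $p=2$, matching the single class over $\F_2$ in \cite{BCT22}. For $p=3$ we find $C(4,16)=(q-1)^2(2q-1)$. In the latter case the chains with $v_0\ge4$ contribute $q(q-1)^2$, and those with $v_0=1$ contribute $(q-1)^3$.
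\end{example}

\begin{example}
Let $A=(\Z/p\Z)^d$ with a single break $m<p$. Only chains with $v_0\ge m$ are adapted. Those with $v_0>m$ have total measure $q^{-m}$, and those with $v_0=m$ have total measure $(q-1)q^{-m}$. For the chains that contribute, $a^{\eta,V}_j=f$ for $j<m$, while $a^{\eta,V}_m$ is $f$ in the first case and $f-1$ in the second. Hence
\begin{align*}
C(A)&=p^d\,q^{d(m-1)-m}\Biggl(\prod_{i=0}^{d-1}(q-p^i)+(q-1)\prod_{i=0}^{d-1}\Bigl(\frac qp-p^i\Bigr)\Biggr)\\
&=q^{(d-1)(m-1)}\prod_{i=0}^{d-1}(q-p^i).
\end{align*}
For $m=1$ this is the number of injective homomorphisms $\alpha\colon A\to k$, and the classes are represented by the actions $t\mapsto t/(1+\alpha(x)t)$ for $x\in A$.
\end{example}

\begin{example}
Let $p\nmid b$, and apply Corollary~\ref{cor law} to $V=(b,b+e)$. We have $b\in\T$ if and only if $e\ge\overline b$. So a random element of $\No$ satisfies $i_0=b$ and $i_1=b+pe$ with probability
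\[
(q-1)^2\,q^{-1-\lfloor b/p\rfloor-e}
\]
if $e\ge\overline b$, and with probability zero otherwise. Summing over $e$ returns the probability $(q-1)q^{-b}$ of having depth $b$.
\end{example}

\end{document}
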